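\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of sharp height estimates for $y^{2}=x^{3}+b$]{A short proof of sharp height estimates for the elliptic curves $y^{2}=x^{3}+b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, which can be checked by hand, of Voutier and Yabuta's explicit form of Lang's conjecture for $E_{b}: y^{2}=x^{3}+b$. Each local height is compared with an explicit algebraic function by means of the duplication formula. The argument slightly improves their constants, and also gives their bounds for the difference between the canonical and logarithmic heights.
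\end{abstract}

\maketitle

\section{Introduction}

A rational point on an elliptic curve has two natural measures of size. The logarithmic height, $h$, can be read off from its $x$-coordinate, while the canonical height, $\hh$, is defined by a limit and is a quadratic form. Both are recalled in Section~\ref{sect:notation}. In Diophantine applications one needs to know how small $\hh$ can be at a point of infinite order, and how far it can be from $h/2$.

Voutier and Yabuta \cite{VY} gave nearly optimal answers to both questions for the Mordell curves $E_{b}: y^{2}=x^{3}+b$. The purpose of this paper is to obtain their results by a much simpler argument.

\subsection{Lower bounds}

Over $\bbQ$, the expected answer to the first question is as follows (see \cite[p.~92]{Lang}).

\begin{conjecture}[Lang]
There are absolute constants $C_{1}>0$ and $C_{2}$ such that every non-torsion rational point $P$ on an elliptic curve over $\bbQ$ of minimal discriminant $\mathcal{D}$ satisfies
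\[
\hh(P)>C_{1}\log|\mathcal{D}|+C_{2}.
\]
\end{conjecture}

Silverman \cite{Silv1} proved this for curves with integral $j$-invariant, and Hindry and Silverman \cite{HS} for curves of bounded Szpiro ratio. Both results cover the curves $E_{b}$, but with very small values of $C_{1}$. For sixth-power-free $b$, Krir \cite{K} obtained the lower bound $10^{-3}\log|b|+10^{-3}$. Stronger bounds were found for $b=-432m^{2}$ by J\c{e}drzejak \cite{Jed} and by Everest, Ingram and Stevens \cite{EIS}, and for positive square-free $b$ by Fujita and Nara \cite{FN}.

Voutier and Yabuta showed that the correct coefficient of $\log|b|$ is governed by the \emph{Tamagawa indices} $c_{p}=[E(\bbQ_{p}):E_{0}(\bbQ_{p})]$ of $E=E_{b}$. Here $E_{0}(\bbQ_{p})$ is the subgroup of points with nonsingular reduction on a minimal model. We prove their theorem in the following form.

\begin{theorem}
\label{thm:lang}
Suppose that $b$ is a sixth-power-free integer and that $P\in E_{b}(\bbQ)$ has infinite order.

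\noindent
{\rm (a)} If $c_{p}=1$ for every prime $p>3$, then
\[
\hh(P)>\frac{1}{6}\log|b|-
\begin{cases}
\log 2+\frac{1}{2}\log 3 & \text{if $b<0$,}\\[1mm]
\frac{2}{3}\log 2+\frac{3}{4}\log 3 & \text{if $b>0$.}
\end{cases}
\]

\noindent
{\rm (b)} If $c_{p}\mid 4$ for every prime $p>3$, then
\[
\hh(P)>\frac{1}{24}\log|b|-
\begin{cases}
\frac{1}{4}\log 2+\frac{5}{48}\log 3 & \text{if $b<0$,}\\[1mm]
\frac{1}{6}\log 2+\frac{1}{6}\log 3 & \text{if $b>0$.}
\end{cases}
\]

\noindent
{\rm (c)} If $c_{p}\mid 3$ for every prime $p>3$, then
\[
\hh(P)>\frac{1}{18}\log|b|-
\begin{cases}
\frac{2}{9}\log 2+\frac{1}{4}\log 3 & \text{if $b<0$,}\\[1mm]
\frac{1}{3}\log 2+\frac{1}{6}\log 3 & \text{if $b>0$.}
\end{cases}
\]

\noindent
{\rm (d)} With no condition on the $c_{p}$,
\[
\hh(P)>\frac{1}{36}\log|b|-
\begin{cases}
0.2232 & \text{if $b<0$,}\\
0.2251 & \text{if $b>0$.}
\end{cases}
\]
\end{theorem}

\begin{remark}
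This contains \cite[Theorem~1.2]{VY}. There, a further $0.006$ is subtracted in (a) for $b>0$, a further $0.002$ in (b) for $b>0$, and a further $0.004$ in both cases of (c), while the constants in (d) are $0.2247$ and $0.2262$. Voutier and Yabuta identified the optimal constants in (a)--(c). They also report \cite[Section~3.2]{VY} that an earlier version of their paper avoided the loss near the minimum of the real local height for $b>0$, by a more delicate analysis.
\end{remark}

We keep the outline of \cite{VY}: write $\hh$ as a sum of local heights, and offset the negative contributions of the bad primes against the real sizes of $x$ and $y$. What changes is the local analysis, which makes up most of that paper. At the real place, it uses three terms of Tate's series and locates numerically the roots of several polynomials of degree more than $60$. At the finite places, it uses Tate's algorithm, the tables of local heights in \cite{CPS}, and a computer enumeration modulo $2^{6}$ and $3^{6}$.

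We replace all of this by one comparison principle, Lemma~\ref{lem:compare}, which is Tate's uniqueness argument for local heights (see \cite{Tate} and \cite[Section~VI.1]{Silv6}) with an inequality in place of an equality. At each prime, including $2$ and $3$, it gives a closed formula for the local height. At the real place it gives a quadratic lower bound when $b<0$, and the $3$-isogeny $E_{b}\to E_{-27b}$ carries this bound over to $b>0$.

\subsection{Difference of heights}

Silverman \cite[Example~2.1]{Silv5} bounded $|h/2-\hh|$ on $E_{b}(\bbQ)$ by $\frac{1}{6}\log|b|$ plus a constant, and nearly optimal constants were found in \cite[Theorem~1.3]{VY}. Our method gives the following refinement of the latter result.

\begin{theorem}
\label{thm:diff}
For every nonzero integer $b$ and every $P\in E_{b}(\bbQ)$,
\[
\frac{1}{2}h(P)-\hh(P)<\frac{1}{6}\log|b|+\frac{\log 2}{3}+\frac{\log 3}{4}
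\]
and
\[
\frac{1}{2}h(P)-\hh(P)>
\begin{cases}
-\frac{1}{4}\log 3 & \text{if $b<0$,}\\[1mm]
-\frac{1}{6}\log\left(4b+2.2\,b^{1/3}+1\right) & \text{if $b>0$.}
\end{cases}
\]
\end{theorem}

The proof of Theorem~\ref{thm:lang} occupies Sections~\ref{sect:notation}--\ref{sect:lang}, and does not depend on the last two sections.

\section{Notation}
\label{sect:notation}

Throughout, $x$ and $y$ are the coordinates of the point $P$, and $\Delta=-432b^{2}$ is the discriminant of $E_{b}$. If $P$ is non-torsion, then $xy\neq 0$ and
\begin{equation}
\label{eq:dup}
x([2]P)=\frac{x\left(x^{3}-8b\right)}{4y^{2}},
\qquad
y([2]P)=\frac{y^{4}+18by^{2}-27b^{2}}{8y^{3}}.
\end{equation}

Let $v$ run over the places of $\bbQ$, with the usual absolute values. For rational points we put $h(O)=0$,
\[
h(P)=\sum_{v}\log\max\{1,|x|_{v}\}
\quad\text{and}\quad
\hh(P)=\frac{1}{2}\lim_{n\to\infty}4^{-n}h([2^{n}]P).
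\]

For $b\in\bbQ_{v}^{*}$, let $\widehat{\lambda}_{v}$ be the N\'eron local height on $E_{b}(\bbQ_{v})\setminus\{O\}$, normalised as in \cite[Chapter~VI]{Silv6}. It is convenient to work with
\[
H_{v}(P)=|\Delta|_{v}^{1/12}\exp\widehat{\lambda}_{v}(P).
\]
Call a positive function $N$ on the non-torsion points of $E_{b}(\bbQ_{v})$ \emph{admissible} if $\log N(P)-\frac{1}{2}\log\max\{1,|x|_{v}\}$ is bounded. We use only the following basic properties of local heights \cite[Theorems~VI.1.1 and~VI.2.1]{Silv6}.

\begin{itemize}
\item[(H1)] $H_{v}$ is continuous and admissible.
\item[(H2)] $|2y|_{v}H_{v}([2]P)=H_{v}(P)^{4}$ whenever $[2]P\neq O$.
\item[(H3)] The isomorphism $(x,y)\mapsto(u^{2}x,u^{3}y)$ from $E_{b}$ to $E_{u^{6}b}$ multiplies $H_{v}$ by $|u|_{v}$.
\item[(H4)] $\hh(P)=\sum_{v}\log H_{v}(P)$ for $b\in\bbQ^{*}$ and $P\in E_{b}(\bbQ)\setminus\{O\}$.
\end{itemize}

\begin{lemma}
\label{lem:compare}
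Let $N$ be admissible, and suppose that
\[
|2y|_{v}N([2]P)\geq N(P)^{4}
\]
at all non-torsion points of $E_{b}(\bbQ_{v})$. Then $H_{v}\geq N$ at all such points. The same holds with both signs $\geq$ replaced by $\leq$, or both by $=$.
\end{lemma}

\begin{proof}
The function $f=\log(H_{v}/N)$ is bounded, and (H2) gives $f(P)\geq f([2]P)/4$. Hence $f(P)\geq 4^{-n}f([2^{n}]P)$, which tends to $0$. For the opposite inequality, argue with $-f$.
\end{proof}

\section{Archimedean Estimates}

In this section $b$ is a nonzero real number, $P\in E_{b}(\bbR)$ is non-torsion, and $H=H_{\infty}$. By (H3), the essential cases are $b=\pm 1$.

\subsection{$b<0$}

\begin{lemma}
\label{lem:neg}
If $b=-1$, then
\[
H(P)^{4}\geq x^{2}+x+1>3
\quad\text{and}\quad
H(P)^{24}>98x^{4}y^{4}.
\]
\end{lemma}

\begin{proof}
The function $N(P)=(x^{2}+x+1)^{1/4}$ is admissible. Put
\[
Q=\left(x^{2}+x+1\right)^{2}+3(x-1)^{2}=x^{4}+2x^{3}+6x^{2}-4x+4.
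\]
From \eqref{eq:dup} we find, on expanding, that
\begin{equation}
\label{eq:square}
(2y)^{4}N([2]P)^{4}
=(x^{4}+8x)^{2}+4(x^{4}+8x)(x^{3}-1)+16(x^{3}-1)^{2}=Q^{2}.
\end{equation}
Since $Q\geq N(P)^{8}$, Lemma~\ref{lem:compare} gives $H\geq N$. This is the first assertion, as $x>1$.

Applying $H\geq N$ at $[2]P$, and using (H2) and \eqref{eq:square}, we get $H(P)^{8}\geq Q$. Now
\[
3Q=2x^{4}+7y^{2}+7y^{2}+\left(x^{2}(x-4)^{2}+2(x-3)^{2}+8\right),
\]
so $Q^{3}>2x^{4}\cdot 7y^{2}\cdot 7y^{2}$ by the inequality of arithmetic and geometric means.
\end{proof}

\begin{remark}
A square appears in \eqref{eq:square} because $x([2]P)-\theta$ is a square in the function field for each root $\theta$ of $x^{3}+b$. This classical fact also underlies the height bounds of M\"uller and Stumpe \cite{MStu}, who follow a method of Stoll.
\end{remark}

\subsection{$b>0$}

The sign of $b$ is reversed by the usual $3$-isogeny
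\[
\phi:E_{b}\to E_{-27b},\qquad
\phi(P)=\left(\frac{x^{3}+4b}{x^{2}},\ \frac{y\left(x^{3}-8b\right)}{x^{3}}\right).
\]
The next lemma is a case of Bernardi's formula \cite{Ber} for local heights under isogenies, whose analogue in degree $2$ is the basis of the Bost--Mestre algorithm (see \cite{MSto}). We include a proof.

\begin{lemma}
\label{lem:isog}
For $b$ of either sign, $H(P)^{3}=|x|\,H(\phi(P))$.
\end{lemma}

\begin{proof}
Define $N$ by $N(P)^{3}=|x|H(\phi(P))$. By (H1), $N(P)^{6}$ lies between two positive constant multiples of $\max\{x^{2},|x^{3}+4b|\}$. This maximum never vanishes and is asymptotic to $|x|^{3}$, so $N$ is admissible. By \eqref{eq:dup}, $(2y)^{3}x([2]P)=x^{4}\cdot 2y(\phi(P))$. As $\phi$ commutes with $[2]$, property (H2) for $E_{-27b}$ gives
\[
|2y|^{3}N([2]P)^{3}=x^{4}\,|2y(\phi(P))|\,H([2]\phi(P))=x^{4}H(\phi(P))^{4}=N(P)^{12}.
\]
Hence $N=H$ by Lemma~\ref{lem:compare}.
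\end{proof}

\begin{lemma}
\label{lem:pos}
If $b=1$, then $H(P)^{12}>16+\frac{29}{3}x^{2}y^{2}$.
\end{lemma}

\begin{proof}
Let $\xi=(x^{3}+4)/x^{2}$. By Lemma~\ref{lem:neg} and (H3) with $u=\sqrt{3}$, we have $H(\phi(P))^{4}\geq\xi^{2}+3\xi+9$. So Lemma~\ref{lem:isog} gives
\begin{equation}
\label{eq:sextic}
H(P)^{12}\geq x^{4}\left(\xi^{2}+3\xi+9\right)=x^{6}+3x^{5}+9x^{4}+8x^{3}+12x^{2}+16.
\end{equation}
The right-hand side is equal to
\[
16+\frac{29}{3}x^{2}y^{2}
+\frac{x^{2}}{9}\left((3x^{2}-10x-4)^{2}+(2x-1)^{2}+(x-2)^{2}\right).
\qedhere
\]
\end{proof}

\subsection{The four inequalities}

To each part of Theorem~\ref{thm:lang} we attach an exponent $n$, a monomial $w$ and a constant $\gamma$:
\begin{equation}
\label{eq:data}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
\text{part} & n & w & \gamma\text{ for }b<0 & \gamma\text{ for }b>0\\ \hline
\text{(a)} & 1 & 1 & 3^{1/4} & 2^{1/3}\\
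\text{(b)} & 4 & y & 2\cdot 3^{1/4} & 2^{4/3}\\
\text{(c)} & 3 & x & 2^{1/3}\cdot 3^{1/2} & 3^{3/4}\\
\text{(d)} & 6 & xy & 98^{1/4} & (29/3)^{1/2}\\ \hline
\end{array}
\end{equation}

\begin{lemma}
\label{lem:arch}
For each row of \eqref{eq:data}, $H(P)^{n}>\gamma\,|w|\,|b|^{1/6}$.
\end{lemma}

\begin{proof}
The isomorphism in (H3) multiplies both sides by $|u|^{n}$, so rows (a) and (d) follow from Lemmas~\ref{lem:neg} and~\ref{lem:pos}. By (H2), row (b) is row (a) for $[2]P$. By Lemma~\ref{lem:isog}, row (c) is row (a) for the point $\phi(P)$ of $E_{-27b}$.
\end{proof}

\section{Nonarchimedean Estimates}

\subsection{Closed formulas}

\begin{lemma}
\label{lem:formula}
Let $p$ be a prime, let $b\in\bbQ_{p}^{*}$ and let $P\in E_{b}(\bbQ_{p})$ be non-torsion. Then
\begin{align*}
H_{p}(P)^{6}&=\max\left\{|x^{3}|_{p},\,|4b|_{p}\right\} &&\text{if $p=2$,}\\
H_{p}(P)^{12}&=\max\left\{|y^{4}|_{p},\,|27b^{2}|_{p}\right\} &&\text{if $p$ is odd.}
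\end{align*}
\end{lemma}

\begin{proof}
Let $N(P)$ be the value claimed for $H_{p}(P)$, and omit the subscript $p$. The function $N$ is admissible, so by Lemma~\ref{lem:compare} it suffices to show that $|2y|N([2]P)=N(P)^{4}$.

For $p=2$, put $U=x^{3}$, $V=4b$ and $M=\max\{|U|,|V|\}$. By \eqref{eq:dup},
\[
|2y|^{6}N([2]P)^{6}=\max\left\{|U||U-2V|^{3},\ |V||4U+V|^{3}\right\}.
\]
Both entries are at most $M^{4}$. The first equals $M^{4}$ if $|U|=M$, and the second does if $|V|=M$.

For odd $p$, put $U=y^{4}$, $V=27b^{2}$ and again $M=\max\{|U|,|V|\}$. By \eqref{eq:dup},
\[
|2y|^{12}N([2]P)^{12}=\max\left\{|U+18by^{2}-V|^{4},\ |U|^{3}|V|\right\}.
\]
Since $|18by^{2}|^{2}=|12UV|\leq|UV|$, both entries are at most $M^{4}$. The first equals $M^{4}$ if $|U|\neq|V|$, and the second does if $|U|=|V|$.
\end{proof}

\subsection{The contribution of each prime}

Now let $b$ and $P$ be as in Theorem~\ref{thm:lang}. For a prime $p$, write $i=\ord_{p}(x)$, $j=\ord_{p}(y)$, $\beta=\ord_{p}(b)$ and $H_{p}(P)=p^{-e}$. Then $0\leq\beta\leq 5$, and Lemma~\ref{lem:formula} says that
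\[
e=
\begin{cases}
\min\{i/2,\ \beta/6+1/3\} & \text{if $p=2$,}\\
\min\{j/3,\ \beta/6+1/4\} & \text{if $p=3$,}\\
\min\{j/3,\ \beta/6\} & \text{if $p>3$.}
\end{cases}
\]
In the four rows of \eqref{eq:data} we have $H_{p}(P)^{n}/|w|_{p}=p^{-d}$, where $d$ is the corresponding entry of
\[
\mathbf{d}_{p}=(e,\ 4e-j,\ 3e-i,\ 6e-i-j).
\]
Inequalities between vectors are to be read entry by entry.

\begin{lemma}
\label{lem:nonarch}
We have
\[
\mathbf{d}_{2}\leq(1,2,1,2)
\quad\text{and}\quad
\mathbf{d}_{3}\leq\left(\tfrac{3}{4},\tfrac{2}{3},\tfrac{5}{4},1\right).
\]
If the hypothesis of one part of Theorem~\ref{thm:lang} holds, then the corresponding entry of $\mathbf{d}_{p}$ is at most $0$ for every $p>3$.
\end{lemma}

\begin{proof}
For $p>3$ the equation of $E_{b}$ is minimal, as $\ord_{p}(\Delta)\leq 10$. If also $p\mid b$, then a point has singular reduction exactly when its $x$-coordinate has positive order. For any $p$, we compare the orders of the two terms of $b=y^{2}-x^{3}$.

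\smallskip
{\sc Case} $3i=2j$. Here $(i,j)=(2k,3k)$ for an integer $k$ with $6k\leq\beta$, so $k\leq 0$. Thus $e=k$ and $\mathbf{d}_{p}=(k,k,k,k)\leq 0$.

\smallskip
{\sc Case} $3i>2j$. Here $\beta=2j$, so $j\in\{0,1,2\}$ and hence $i\geq j$. For odd $p$ we have $e=j/3$ and
\[
\mathbf{d}_{p}=\left(\tfrac{j}{3},\ \tfrac{j}{3},\ j-i,\ j-i\right)\leq\left(\tfrac{2}{3},\tfrac{2}{3},0,0\right).
\]
For $p=2$ we have $e\leq j/3+1/3$. This adds at most $\frac{1}{3}(1,4,3,6)$, giving $\mathbf{d}_{2}\leq(1,2,1,2)$.

For $p>3$ it remains to exclude $j>0$ in parts (a) and (b). If $j>0$, then $3i>\beta>0$. So $x^{3}-8b$ and $4y^{2}$ both have order $\beta$, and $x([2]P)$ has order $i$ by \eqref{eq:dup}. Repeating the argument, $x([4]P)$ has order $i>0$. Thus $[4]P$ has singular reduction, and $c_{p}\nmid 4$.

\smallskip
{\sc Case} $3i<2j$. Here $\beta=3i$, so $i\in\{0,1\}$ and hence $j\geq 2i$. For $p\neq 3$ we have $e=i/2$ and
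\[
\mathbf{d}_{p}=\left(\tfrac{i}{2},\ 2i-j,\ \tfrac{i}{2},\ 2i-j\right)\leq\left(\tfrac{1}{2},0,\tfrac{1}{2},0\right).
\]
For $p=3$ we have $e\leq i/2+1/4$. If $j>2i$, this gives
\[
\mathbf{d}_{3}\leq\left(\tfrac{1}{2},-1,\tfrac{1}{2},-1\right)+\tfrac{1}{4}(1,4,3,6)=\left(\tfrac{3}{4},0,\tfrac{5}{4},\tfrac{1}{2}\right).
\]
Otherwise $(i,j)=(1,2)$, so that $e=2/3$ and $\mathbf{d}_{3}=\left(\frac{2}{3},\frac{2}{3},1,1\right)$.

For $p>3$ it remains to exclude $i=1$ in parts (a) and (c). If $i=1$, then $x^{3}-8b=y^{2}-9b$ has order $3$, so $x([2]P)$ has order $4-2j\leq 0$. Thus $P$ has singular reduction and $[2]P$ does not, so $c_{p}$ is even.
\end{proof}

\section{Proof of Theorem~\ref{thm:lang}}
\label{sect:lang}

Fix a part of the theorem and take $n$, $w$ and $\gamma$ from \eqref{eq:data}. By (H4) and the product formula for $w\neq 0$,
\begin{equation}
\label{eq:sum}
n\hh(P)=\log\frac{H_{\infty}(P)^{n}}{|w|}+\sum_{p}\log\frac{H_{p}(P)^{n}}{|w|_{p}}.
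\end{equation}
By Lemma~\ref{lem:nonarch}, the sum over $p$ is at least $-\log\kappa$, with $\kappa$ as in the table below. Lemma~\ref{lem:arch} therefore gives
\[
\hh(P)>\frac{1}{6n}\log|b|+\frac{1}{n}\log\frac{\gamma}{\kappa},
\]
where
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
\text{part} & n & \kappa & \gamma/\kappa\text{ for }b<0 & \gamma/\kappa\text{ for }b>0\\ \hline
\text{(a)} & 1 & 2\cdot 3^{3/4} & 2^{-1}\cdot 3^{-1/2} & 2^{-2/3}\cdot 3^{-3/4}\\
\text{(b)} & 4 & 2^{2}\cdot 3^{2/3} & 2^{-1}\cdot 3^{-5/12} & 2^{-2/3}\cdot 3^{-2/3}\\
\text{(c)} & 3 & 2\cdot 3^{5/4} & 2^{-2/3}\cdot 3^{-3/4} & 2^{-1}\cdot 3^{-1/2}\\
\text{(d)} & 6 & 2^{2}\cdot 3 & 98^{1/4}/12 & (29/3)^{1/2}/12\\ \hline
\end{array}
\]
The first three rows give exactly the bounds in (a)--(c). In the last row, $\frac{1}{6}\log(\gamma/\kappa)$ is $-0.22311\ldots$ for $b<0$ and $-0.22509\ldots$ for $b>0$, which proves (d).
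\qed

\section{Proof of Theorem~\ref{thm:diff}}

The non-torsion points are dense in $E_{b}(\bbQ_{v})$, since the torsion is countable. By continuity, Lemma~\ref{lem:formula} therefore holds for all $P\neq O$. At the real place we also need upper bounds for $H=H_{\infty}$.

\begin{lemma}
\label{lem:two-sided}
Let $b\in\bbR^{*}$ and $P\in E_{b}(\bbR)\setminus\{O\}$. Put $r=|b|^{1/3}$ and $k=\sqrt{3}-1$. Then
\begin{align*}
\left(x^{2}+rx+r^{2}\right)^{1/2}&\leq H(P)^{2}\leq x+kr &&\text{if $b<0$,}\\
\left(x^{6}+16b^{2}\right)^{1/2}&\leq H(P)^{6}\leq x^{3}+3krx^{2}+4b &&\text{if $b>0$.}
\end{align*}
\end{lemma}

\begin{proof}
By (H3) and continuity, we may assume that $b=\pm 1$ and that $P$ is non-torsion. The lower bounds follow from Lemma~\ref{lem:neg} and \eqref{eq:sextic}, since $3x^{4}(x+3)+4x^{2}(2x+3)\geq 0$ for $x\geq -1$.

For $b=-1$, let $N(P)=(x+k)^{1/2}$. Using $k^{2}=2-2k$, we find that
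\[
(2y)^{2}N([2]P)^{2}=x^{4}+8x+4k(x^{3}-1)=(x+k)^{4}-6k^{2}(x-1)^{2}\leq N(P)^{8}.
\]
So $H\leq N$ by Lemma~\ref{lem:compare}. For $b=1$, Lemma~\ref{lem:isog} and (H3) now give $H(P)^{6}\leq x^{2}\left(x(\phi(P))+3k\right)=x^{3}+3kx^{2}+4$.
\end{proof}

Theorem~\ref{thm:diff} is trivial for $P=O$. For $P\neq O$, we have $\frac{1}{2}h(P)-\hh(P)=\sum_{v}\delta_{v}$, where
\[
\delta_{v}=\tfrac{1}{2}\log\max\{1,|x|_{v}\}-\log H_{v}(P).
\]
By Lemma~\ref{lem:formula}, $\delta_{p}=0$ if $|x|_{p}>1$, and $|\Delta|_{p}^{1/12}\leq H_{p}(P)\leq 1$ otherwise. Hence
\[
0\leq\sum_{p}\delta_{p}\leq\frac{1}{12}\log|\Delta|=\frac{1}{6}\log|b|+\frac{\log 2}{3}+\frac{\log 3}{4}.
\]
As $|b|\geq 1$, Lemma~\ref{lem:two-sided} gives $\delta_{\infty}<0$, and the upper bound follows.

For the lower bounds we may assume that $P$ is non-torsion, since otherwise $\hh(P)=0\leq h(P)$. If $b<0$, then $x>r$, so $H(P)^{2}<\sqrt{3}\,x$. If $b>0$, then $3k<2.2$ gives $H(P)^{6}<(1+2.2r+4b)\max\{1,|x|\}^{3}$. In both cases $\delta_{\infty}$ exceeds the stated lower bound.
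\qed

\begin{remark}
For $b>0$, the lower bounds in \cite[Theorem~1.3]{VY} are
\[
-\tfrac{1}{6}\log(4b)-0.007-0.076b^{-1/3}
\quad\text{and}\quad
-\tfrac{1}{6}\log b-0.299.
\]
They are trivial for $b=1$, as $E_{1}(\bbQ)$ is finite by a theorem of Euler. For $b\geq 2$, put $t=b^{-1/3}<0.8$. Bounding the logarithm by its tangent at $4/3$, we get
\[
\log\left(1+0.55t^{2}+0.25t^{3}\right)<\log(1+0.6t)<0.038+0.45t,
\]
so both follow from Theorem~\ref{thm:diff}. The other inequalities of \cite[Theorem~1.3]{VY} follow from it directly.
\end{remark}

\section{Sharpness of Results}

Four of the bounds in Theorem~\ref{thm:lang}(a)--(c) differ from those in \cite{VY}. The following families, adapted from \cite[Section~7]{VY}, show that these four cannot be improved further.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|c|}
\hline
\text{case} & b & P & \lim x^{3}/b\\ \hline
\text{(a)},\ b>0 & 432(27m^{2}+4) & (-12,\,108m) & 0\\
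\text{(b)},\ b>0 & 432m^{3}(3m+4) & (-12m,\,36m^{2}) & 0\\
\text{(c)},\ b<0 & -432q^{2}(9m^{2}+8),\ q=9m^{2}+2 & (12q,\,108mq) & -4\\
\text{(c)},\ b>0 & 432q^{2}(3m^{2}+4),\ q=6m^{2}-1 & (12q,\,108mq) & 8\\ \hline
\end{array}
\]

Let $m\to+\infty$ through the integers $m\equiv 1\bmod 6$ at which the product of the distinct nonconstant factors of $b$ is square-free. There are infinitely many, because $m=1$ is one, and an integer polynomial with distinct irreducible factors of degree at most $2$ and no fixed square divisor takes infinitely many square-free values (see, for example, \cite{BB}).

Then $b$ is sixth-power-free and is not a square, a cube or $-432$, so $E_{b}(\bbQ)$ is torsion-free \cite[Exercise~10.19]{Silv2}. The hypotheses on the $c_{p}$ hold: for $p>3$ we have $c_{p}=1$ if $\ord_{p}(b)\leq 1$, $c_{p}\mid 3$ if $\ord_{p}(b)=2$, and $c_{p}\mid 4$ if $\ord_{p}(b)=3$ \cite[Section~IV.9]{Silv6}.

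In each family, the formula for $e$ shows that the relevant entry of $\mathbf{d}_{p}$ equals its bound in Lemma~\ref{lem:nonarch} at every prime. So the sum over $p$ in \eqref{eq:sum} is exactly $-\log\kappa$. By Lemma~\ref{lem:two-sided}, row (a) of Lemma~\ref{lem:arch} is asymptotically an equality when $b>0$ and $x^{3}/b\to 0$, and when $b<0$ and $x^{3}/b\to -1$. In the four families this applies to the points $P$, $[2]P$, $\phi(P)$ and $\phi(P)$ respectively, each on its own curve. Hence the difference between $\hh(P)$ and its lower bound in Theorem~\ref{thm:lang} tends to $0$.

\end{document}
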